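\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp bounds for cusp forms in terms of their initial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkins and Rouse bounded the coefficients of a cusp form of weight $k$ for $\SL_2(\Z)$ in terms of the first $\ell=\dim S_k$ of them, with a constant that grows exponentially in $k$. We prove a stronger explicit bound, and show that the optimal base of the exponential is
\[
\kappa=\sqrt{3/(2\pi)}\;\Gamma(1/3)^3/\Gamma(1/4)^2=1.01064\ldots.
\]
We obtain an asymptotic formula for the best constant when the form is measured by its Petersson norm, and determine the best constant up to a factor $\log k$ when it is measured by its expansion in eigenforms. As an application, we show that the last negative coefficient of the extremal modular form $1+O(q^{\ell+1})$ has index $(1.00053\ldots)\ell+O(\log k)$.
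\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Many counting problems are solved by recognizing a generating function as a modular form. The theta series of a positive-definite quadratic form, for instance, is the sum of an Eisenstein series and a cusp form. The first supplies the main term for the number of representations of $n$, and to know when the main term wins one needs an explicit bound for the second.

Let $S_k$ be the space of cusp forms of weight $k$ for $\SL_2(\Z)$, let $\ell=\dim S_k\geq1$, and let $g_1,\ldots,g_\ell$ be the normalized Hecke eigenforms. For
\[
f(z)=\sum_{n=1}^\infty a(n)q^n=\sum_{i=1}^\ell c_ig_i(z),\qquad q=e^{2\pi iz},
\]
put
\[
R(f)=\sup_{n\geq1}\frac{|a(n)|}{d(n)n^{(k-1)/2}},\qquad C(f)=\sum_{i=1}^\ell|c_i|,\qquad D(f)=\Bigl(\sum_{m=1}^\ell\frac{|a(m)|^2}{m^{k-1}}\Bigr)^{1/2}.
\]
Deligne's theorem \cite{Del} gives $R(f)\leq C(f)$. Since $a(1),\ldots,a(\ell)$ determine $f$, one would like to bound $C(f)$ by these numbers alone. Rouse \cite{Rou} treated the powers of $\Delta$, and Jenkins and Rouse \cite[Theorem 1]{JR} obtained the general estimate
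\begin{equation}\label{JR}
C(f)\leq\sqrt{\log k}\,\Bigl(11D(f)+\frac{e^{18.72}(41.41)^{k/2}}{k^{(k-1)/2}}\sum_{m=1}^\ell|a(m)|e^{-7.288m}\Bigr).
\end{equation}
(Their statement has the absolute value outside the last sum. It must be inside, as we show at the end of Section~\ref{lower}.) In terms of $D(f)$ alone, \eqref{JR} gives $C(f)\leq(1.0223\ldots+o(1))^kD(f)$. Analogues in levels $2$ and $3$ are due to Jenkins and Pratt \cite{JP} and to Choi and Im \cite{CI}. Schulze-Pillot and Yenirce \cite{SY} bound the coefficients in any level, but in terms of the Petersson norm. We know of no earlier improvement of the exponential factor in \eqref{JR}.

Our first result replaces this factor by the best possible one. Let $\rho=e^{2\pi i/3}$, and put
\[
N_k=\frac{(4\pi)^{k-1}}{(k-2)!},\qquad h_0=\Bigl(\frac34\Bigr)^3|\Delta(\rho)|=0.0020271\ldots.
\]
The classical evaluations of $\Delta(\rho)$ and $\Delta(i)$ give
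\[
\kappa:=\Bigl(\frac{h_0}{\Delta(i)}\Bigr)^{1/12}=\sqrt{\frac3{2\pi}}\,\frac{\Gamma(1/3)^3}{\Gamma(1/4)^2}=1.01064\ldots.
\]

\begin{thm}\label{bound}
For every $f\in S_k$ and every real $v\geq3/4$,
\[
C(f)\leq2D(f)+6N_k^{1/2}\Bigl(\frac{h_0}{\Delta(iv)}\Bigr)^{k/12}\Bigl(\sum_{m=1}^\ell|a(m)|^2e^{-4\pi mv}\Bigr)^{1/2}.
\]
In particular, for all $n\geq1$,
\[
|a(n)|\leq5k^{1/4}\kappa^k\Bigl(\sum_{m=1}^\ell\frac{|a(m)|^2}{m^{k-1}}\Bigr)^{1/2}d(n)n^{\frac{k-1}2}.
\]
\end{thm}

\begin{rem}
For $v=1.16$ the second term is at most
\[
1.1\,k^{1/4}(41.06)^{k/2}k^{-(k-1)/2}\sum_{m\leq\ell}|a(m)|e^{-7.288m}.
\]
So Theorem~\ref{bound} improves \eqref{JR} for every form in every weight.
\end{rem}

We next find the correct power of $k$. Let $\F$ be the standard fundamental domain, let $d\mu=y^{-2}\,dx\,dy$, and normalize the Petersson norm by
\[
\|f\|^2=N_k\int_\F|f(z)|^2y^k\,d\mu.
\]
With this normalization $C(f)\leq(1+o(1))\|f\|$; see \eqref{CP}. Let $\Lambda_k$, $\mathcal C_k$ and $\mathcal R_k$ be the maxima of $\|f\|$, $C(f)$ and $R(f)$ over the $f\in S_k$ with $D(f)=1$. Define $r\in\{0,1,2\}$ by $r\equiv k\pmod3$, and let $s=1$ if $4\mid k$ and $s=0$ otherwise.

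\begin{thm}\label{asymp}
Let $E=E_4(i)=3\Gamma(1/4)^8/(2\pi)^6$ and $b=(\pi^4E^2-81)/324$, and define $\gamma_{r,s}>0$ by
\[
\gamma_{r,s}^2=\frac{4\pi E}{3\sqrt b}\,r!\,\Bigl(\frac{16\pi^2E\kappa^4}9\Bigr)^r\Bigl(\frac{\pi^2E}b\Bigr)^s.
\]
Then $\Lambda_k\sim\gamma_{r,s}\,k^{-(1+r+s)/2}\kappa^k$ as $k\to\infty$. Consequently, uniformly in $f$ and $n$,
\[
|a(n)|\leq(\gamma_{r,s}+o(1))\frac{\kappa^k}{k^{(1+r+s)/2}}\,D(f)\,d(n)n^{\frac{k-1}2}.
\]
\end{thm}

The next theorem shows that these bounds for $a(n)$ are nearly attained. For $0\leq m\leq\ell$, let
\[
F_{k,m}(z)=q^m+\sum_{n>\ell}A_k(m,n)q^n
\]
be the unique modular form of weight $k$ with an expansion of this shape. Part (b) says that the exponential weight which Theorem~\ref{bound} gives to an individual coefficient $a(m)$ is also optimal.

\begin{thm}\label{sharp}
{\rm(a)} As $k\to\infty$ we have, for every $\epsilon>0$,
\[
\frac{\Lambda_k}{\log k}\ll\mathcal C_k\leq(1+o(1))\Lambda_k,\qquad\frac{\Lambda_k}{k^{1/4+\epsilon}}\ll_\epsilon\mathcal R_k\leq\mathcal C_k.
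\]
In particular, $\kappa$ cannot be replaced by a smaller number in Theorem~\ref{bound}.

{\rm(b)} Let $k\to\infty$ and $m/\ell\to\alpha\in(0,1]$, with $\alpha\neq3/\pi$. Then the $\ell$th roots of $m^{(k-1)/2}R(F_{k,m})$ and $m^{(k-1)/2}C(F_{k,m})$ both tend to $\max(1,Q(\alpha))$, where
\[
Q(\alpha)=\Bigl(\frac{\pi e\alpha}3\Bigr)^6\inf_{v\geq3/4}\frac{h_0e^{-2\pi\alpha v}}{\Delta(iv)}.
\]
\end{thm}

\begin{rem}
We do not close the gaps of $\log k$ and $k^{1/4+\epsilon}$ in part {\rm(a)}. The joint Sato--Tate conjecture for $g_1,\ldots,g_\ell$ would give $R(f)=C(f)$ for all $f$ with real coefficients, and so would reduce the second gap to the first.
\end{rem}

We apply these ideas to the extremal modular form $F_{k,0}=\sum a(n)q^n$, where $4\mid k$. This is the theta series of any extremal even unimodular lattice of rank $2k$, so a negative coefficient rules out such a lattice. Siegel \cite{S} showed that $a(\ell+1)>0$, and Mallows, Odlyzko and Sloane \cite{MOS} showed that $a(\ell+2)<0$ for large $k$. Jenkins and Rouse \cite[Theorem 2]{JR} proved that $a(n)>0$ for $n\geq(1.0242382+o(1))\ell$, with an explicit $o(1)$. We find the true threshold, and the signs that precede it.

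\begin{thm}\label{extreme}
Let $\beta=1.00053\ldots$ be the unique solution in $[1,1.02]$ of
\[
\inf_{y\geq1}|\Delta(\tfrac12+iy)|\,e^{2\pi\beta y}=\Bigl(\frac{\pi e\beta}6\Bigr)^{12}\max_{y>0}\Delta(iy).
\]
There is an absolute constant $B$ such that, for all large $k\equiv0\pmod4$, the coefficients of $F_{k,0}$ satisfy
\begin{align*}
(-1)^{n-\ell-1}a(n)&>0\quad\text{if }\ \ell<n<\beta\ell-B\log k,\\
a(n)&>0\quad\text{if }\ n>\beta\ell+B\log k.
\end{align*}
\end{thm}

As in \cite{Rou} and \cite{JR}, we pass through the Petersson norm. The new step in Theorem~\ref{bound} is to write $f$ as a power of $\Delta$ times a Poincar\'e series of bounded weight, which can be estimated by unfolding. For the other theorems we use the integral formula of Duke and Jenkins \cite{DJ}, which also underlies \cite{JR}, on a contour through a saddle point. (Contour shifts in this formula are used to study zeros in \cite{DJ}, \cite{Rav} and \cite{CJ}.) It turns out that the worst forms have their initial coefficients concentrated near $m=k/4\pi$, which corresponds to the point $i$, and their mass concentrated near $\rho$. This accounts for the value of $\kappa$. The lower bound for $\mathcal C_k$ uses an idea from the work of Khayutin and Steiner \cite{KS}: a fourth moment over eigenforms can be realized as the norm of a single cusp form.

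Section~\ref{prelim} collects the background. Theorems~\ref{bound}--\ref{extreme} are proved in Sections~\ref{upper}--\ref{signs}, in that order.

\section{Preliminaries}\label{prelim}

Let $\Gamma=\SL_2(\Z)$ and let $\Gamma_\infty$ be the stabilizer of $\infty$. In exponents, $c$ denotes a positive constant that may change from line to line. We write $E_w$ for the Eisenstein series with constant term $1$, put $E_0=1$, and let $j=E_4^3/\Delta$. We have $k=12\ell+k'$ with $k'=4r+6(1-s)$, and
\[
E_{k'}=E_4^rE_6^{1-s},\qquad E_{14-k'}=E_4^{2-r}E_6^s,\qquad F_{k,\ell}=\Delta^\ell E_{k'}.
\]
Ramanujan's formulas, with $\theta=q\,d/dq$, are
\[
\theta\Delta=E_2\Delta,\quad\theta E_2=\frac{E_2^2-E_4}{12},\quad\theta E_4=\frac{E_2E_4-E_6}3,\quad\theta E_6=\frac{E_2E_6-E_4^2}2.
\]
The function $E_2(iv)$ increases with $v$, tends to $1$, and equals $3/\pi$ at $v=1$.

Petersson's formula \cite[Chapter 3]{Iwa} gives
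\[
\sum_{i=1}^\ell\|g_i\|^{-2}=1+2\pi(-1)^{k/2}\sum_{n\geq1}\frac{S(1,1;n)}nJ_{k-1}\Bigl(\frac{4\pi}n\Bigr)\leq1+\frac{(2\pi)^k\zeta(k-1)}{(k-1)!},
\]
since $|J_{k-1}(x)|\leq(x/2)^{k-1}/(k-1)!$. The $g_i$ are orthogonal, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{CP}
C(f)\leq(1+o(1))\|f\|,\qquad\text{and}\qquad C(f)\leq1.001\|f\|\ \text{ if }k\geq24.
\end{equation}
By Stirling's formula,
\begin{equation}\label{stir}
N_kt^{k-1}e^{-4\pi t}\leq\sqrt{k/2\pi}\qquad(t>0).
\end{equation}

Put $U(X)=\prod_{n\geq1}(1-X^n)^{-24}$ and $V(X)=1/U(-X)$. Then $\Delta=q/U(q)$ and $\log U(X)=24\sum\sigma_1(n)X^n/n$. As the coefficients of this series are positive,
\begin{equation}\label{minD}
|\Delta(u+iv)|\geq\Delta(iv)\exp\bigl(24e^{-2\pi v}(1-\cos2\pi u)\bigr).
\end{equation}

\begin{lem}\label{hlem}
The $\Gamma$-invariant function $h(z)=y^6|\Delta(z)|$ has maximum $h_0$, attained only on $\Gamma\rho$. If $\mathcal E(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\IM\gamma z)^2$, then $h(z)^2\mathcal E(z)\leq4.8h_0^2$.
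\end{lem}

\begin{proof}
The first assertion is classical, and we recall a proof. Let $z\in\F$, so that $|q|<0.00434$. Since $|\sin nt|\leq n|\sin t|$, the derivative $\partial_x\log h=48\pi\sum\sigma_1(n)|q|^n\sin2\pi nx$ has the sign of $\sin2\pi x$. So the maximum lies on $x=\pm1/2$. There $\partial_y^2\log h\leq-6y^{-2}+96\pi^2|q|<0$, and $\rho$ is a critical point because it is an elliptic fixed point.

On $\F$ we have $yh\leq1.111\,y^7e^{-2\pi y}\leq1.07h_0$. In the series for $\mathcal E$, fix the lower left entry of $\gamma$ and bound the remaining sum by the maximum of the summand plus its integral. This gives
\[
\mathcal E(z)\leq y^2+\zeta(4)y^{-2}+\tfrac\pi2\zeta(3)y^{-1}\leq y^2+3.63,
\]
and $1.07^2+3.63<4.8$.
\end{proof}

For $f\in S_k$ we always write $p(z)=\sum_{m\leq\ell}a(m)q^m$. Put
\[
K(z,\tau)=\frac{\Delta^\ell(z)E_{k'}(z)E_{14-k'}(\tau)}{\Delta^{\ell+1}(\tau)(j(\tau)-j(z))}.
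\]

\begin{thmnonum}[Duke and Jenkins]
If no point of $\Gamma z$ has imaginary part $v$, then
\begin{equation}\label{DJ}
f(z)=\int_{-1/2}^{1/2}K(z,u+iv)p(u+iv)\,du+\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ \IM\gamma z>v}}(p|_k\gamma)(z).
\end{equation}
\end{thmnonum}

For large $v$ this is \cite[Lemma 2]{DJ}, applied to $f=\sum a(m)F_{k,m}$. The sum consists of the residues met in lowering the contour, which are computed from $\theta j=-E_{14}/\Delta$.

Finally, we need the saddle point method in a form that is uniform down to radius $0$.

\begin{lem}\label{saddle}
Let $W=U$ and fix $x_1<1$, or let $W=V$ and $x_1=10^{-3}$. Suppose that $0\leq x\leq x_1$ and that $\nu=\ell xW'(x)/W(x)$ is an integer. Put $\Omega(t)=(W(xe^{it})/W(x))^\ell e^{-i\nu t}$. Then $|\Omega|\leq1$, and for large $\ell$, uniformly in $x$,
\[
0<\int_{-\pi}^\pi\Omega\,dt\asymp\int_{-\pi}^\pi|\Omega|\,dt\asymp\frac1{\sqrt{\nu+1}},\qquad\int_{-\pi}^\pi x|t|\,|\Omega|\,dt\ll\frac1{\sqrt{\ell(\nu+1)}}.
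\]
\end{lem}

\begin{proof}
If $\nu=0$, then $x=0$ and $\Omega=1$. Otherwise $x\asymp\nu/\ell$. The series for $\log W$ gives $|\Omega(t)|\leq e^{-c\nu t^2}$; for $W=V$ we use $1-\cos nt\leq n^2(1-\cos t)$ to see that the first term dominates. This proves the upper bounds. The same series gives $\log\Omega=-\sigma^2t^2/2+O(\nu|t|^3)$ with $\sigma^2\asymp\nu$. So the real number $\int\Omega$ is asymptotic to $\sqrt{2\pi}/\sigma$ as $\nu\to\infty$. For fixed $\nu$ and $\ell\to\infty$, $\Omega$ tends uniformly to $\exp(\nu(e^{it}-1-it))$, whose integral is $2\pi e^{-\nu}\nu^\nu/\nu!>0$.
\end{proof}

Thus, if $G$ has bounded Lipschitz constant on $|X|=x$, the mean of $W(X)^\ell X^{-\nu}G(X)$ on this circle is $W(x)^\ell x^{-\nu}(G(x)+O(\ell^{-1/2}))$ times a positive number of order $(\nu+1)^{-1/2}$. The same holds for a product of two circles. When $x=\nu=0$ and $G$ is holomorphic, the mean is understood as the value at $0$.

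\section{Proof of Theorem~\ref{bound}}\label{upper}

If $\ell=1$, then $C(f)=D(f)$. So assume that $\ell\geq2$, and hence $k\geq24$. Put
\[
S^2=\sum_{m=1}^\ell|a(m)|^2e^{-4\pi mv},\qquad T=N_k^{1/2}\Bigl(\frac{h_0}{\Delta(iv)}\Bigr)^{k/12}S.
\]
For a function $\Phi$ of period $1$, let $P_w\Phi=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Phi|_w\gamma$. We compare $f$ with the discontinuous function $f_0=P_k(1_{y>v}\,p)$, to which we extend the notation $\|\cdot\|$. For $z\in\F$, at most three cosets have $\IM\gamma z>1/2$. So the Cauchy--Schwarz inequality and unfolding give
\begin{equation}\label{f0}
\|f_0\|^2\leq3N_k\int_v^\infty\!\!\int_0^1|p|^2y^{k-2}\,dx\,dy\leq3D(f)^2.
\end{equation}

Write $k=12\ell'+w$, where $(\ell',w)=(\ell,k')$ if $k'\neq0$ and $(\ell',w)=(\ell-1,12)$ if $k'=0$. Then $\ell'\geq1$ and $4\leq w\leq14$. Expand
\[
\frac p{\Delta^{\ell'}}=\sum_n\phi_nq^n=\phi^-+\phi^+,
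\]
where $\phi^-$ contains the terms with $n\leq0$. By Parseval's identity and \eqref{minD},
\begin{equation}\label{sigma}
\sigma^2:=\sum_n|\phi_n|^2e^{-4\pi nv}\leq\Delta(iv)^{-2\ell'}S^2.
\end{equation}
The series $P_w\phi^-$ converges absolutely, and $P_w\phi^--\phi^-\to0$ as $y\to\infty$. Hence $f/\Delta^{\ell'}-P_w\phi^-$ is a cusp form of weight $w$. It is zero unless $k'=0$, when it is a multiple $c_0\Delta$. Since $f_0=\Delta^{\ell'}P_w(1_{y>v}(\phi^-+\phi^+))$, we obtain
\begin{equation}\label{decomp}
f-f_0=\Delta^{\ell'}P_w\Phi+c_0\Delta^\ell,\qquad\Phi=1_{y\leq v}\,\phi^--1_{y>v}\,\phi^+,
\end{equation}
where $c_0=0$ if $k'\neq0$.

We estimate the first term. The Cauchy--Schwarz inequality gives
\[
y^w|P_w\Phi(z)|^2\leq\mathcal E(z)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}|\Phi(\gamma z)|^2(\IM\gamma z)^{w-2}.
\]
Also, $\int_0^1|\Phi|^2\,dx$ is at most $\sigma^2$ for $y\leq v$, and at most $\sigma^2e^{-4\pi(y-v)}$ for $y>v$. Applying Lemma~\ref{hlem} and unfolding, we find that
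\begin{align*}
\|\Delta^{\ell'}P_w\Phi\|^2&\leq4.8N_kh_0^{2\ell'}\int_0^\infty\!\!\int_0^1|\Phi|^2y^{w-4}\,dx\,dy\\
&\leq4.8N_kh_0^{2\ell'}\sigma^2v^{w-3}\Bigl(\frac1{w-3}+\int_0^\infty(1+t)^{w-4}e^{-3\pi t}\,dt\Bigr).
\end{align*}
The last integral is $1/(3\pi)$ for $w=4$, and is less than $0.6$ for $w\leq14$. So the expression in parentheses is less than $1.11$. Moreover
\[
v^w\Bigl(\frac{h_0}{\Delta(iv)}\Bigr)^{2\ell'}=v^k\Bigl(\frac{h_0}{h(iv)}\Bigr)^{2\ell'}\leq v^k\Bigl(\frac{h_0}{h(iv)}\Bigr)^{k/6}=\Bigl(\frac{h_0}{\Delta(iv)}\Bigr)^{k/6}.
\]
Since $4.8\cdot1.11\cdot(4/3)^3<3.6^2$, it follows from \eqref{sigma} that $\|\Delta^{\ell'}P_w\Phi\|\leq3.6T$.

Now let $k'=0$. Then $c_0$ is $\phi_1$ minus the coefficient of $q$ in $P_{12}\phi^--\phi^-$. We compute this coefficient on the line $y=2$. There $\IM\gamma z\leq1/2\leq v-1/4$ for $\gamma\notin\Gamma_\infty$, so $|\phi^-(\gamma z)|\leq\sigma(1-e^{-\pi})^{-1/2}$. The coefficient therefore has modulus at most
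\[
\frac{e^{4\pi}\sigma}{\sqrt{1-e^{-\pi}}}\,\zeta(11)\int_{-\infty}^\infty\frac{dx}{(x^2+4)^6}=\frac{e^{4\pi}\sigma}{\sqrt{1-e^{-\pi}}}\,\zeta(11)\,\frac{63\pi}{2^{19}}\leq111\sigma\leq e^{2\pi v}\sigma.
\]
As $|\phi_1|\leq e^{2\pi v}\sigma$ and $e^{2\pi v}\leq1/\Delta(iv)$, we get $|c_0|\leq2\Delta(iv)^{-\ell}S$. Since $\F$ has area $\pi/3$, this gives $\|c_0\Delta^\ell\|\leq2\sqrt{\pi/3}\,T\leq2.1T$.

Combining these bounds with \eqref{f0} and \eqref{decomp}, we have $\|f\|\leq\sqrt3D(f)+5.7T$. The first assertion now follows from \eqref{CP}. If $v=1$, then \eqref{stir} gives $T\leq(k/2\pi)^{1/4}\kappa^kD(f)$. The second assertion follows because $2+3.8k^{1/4}\kappa^k\leq5k^{1/4}\kappa^k$. This proves Theorem~\ref{bound}.

We record a variant for later use. If we integrate only over the part of $\F$ where $h\leq h_1$, for some $h_1<h_0$, then we may use $h^{2\ell'}\mathcal E\leq4.8h_1^{2\ell'-2}h_0^2$ above. This gives
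\begin{equation}\label{away}
\|1_{h\leq h_1}f\|\leq\sqrt3D(f)+5.7(h_1/h_0)^{\ell-2}\,T.
\end{equation}

\section{Proof of Theorem~\ref{asymp}}\label{norm}

Put $F=F_{k,\ell}=\Delta^\ell E_{k'}$, and define
\[
\psi=\frac{E_{14-k'}}{j\Delta^{\ell+1}}=\frac{E_6^s}{E_4^{r+1}\Delta^\ell},\qquad L(f)=\int_{-1/2}^{1/2}p(u+i)\psi(u+i)\,du.
\]
Let $\|L\|$ be the maximum of $|L(f)|$ for $D(f)=1$. We compute $\|F\|$ and $\|L\|$, and then show that $f$ is close to $L(f)F$.

Let $\delta=\dist(z,\rho)$ denote hyperbolic distance. The function $\log h$ has hyperbolic Laplacian $-6$, and is invariant under a rotation of order $3$ about $\rho$. Hence
\[
\log h=\log h_0-\tfrac32\delta^2+O(\delta^3).
\]
Fix a closed disc $\mathcal D$ about $\rho$, so small that $h\leq h_0e^{-\delta^2}$ on $\mathcal D$ and that the distinct $\Gamma$-translates of $\mathcal D$ are disjoint and lie in $y<0.9$. By Lemma~\ref{hlem}, $h\leq h_1<h_0$ outside $\Gamma\mathcal D$.

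At $\rho$ we have $y^6E_6^2=1728h_0$ and $E_4'=-2\pi iE_6/3$. So on $\mathcal D$,
\begin{equation}\label{local}
y^k|F|^2=h^{2\ell}\,(2\pi\delta/3)^{2r}(1728h_0)^{r+1-s}(1+O(\delta)).
\end{equation}
Outside $\Gamma\mathcal D$ we have $y^k|F|^2\ll h_1^{2\ell}$, because $h^2y^{k'}|E_{k'}|^2$ is bounded. The disc $\mathcal D$ covers its image in the quotient three times, and Laplace's method gives
\begin{equation}\label{Fnorm}
\|F\|^2\sim N_k\,\frac\pi3\,r!\,\Bigl(\frac4k\Bigr)^{r+1}\Bigl(\frac{2\pi}3\Bigr)^{2r}(1728h_0)^{r+1-s}h_0^{2\ell}.
\end{equation}

Next, we have
\[
\|L\|^2=\sum_{m=1}^\ell m^{k-1}e^{-4\pi m}|I_m|^2,\qquad I_m=\int_{-1/2}^{1/2}\psi(u+i)e^{2\pi imu}\,du.
\]
Since $E_4$ has no zero on $y=1$, the inequality \eqref{minD} gives
\begin{equation}\label{psi}
|\psi(u+i)|\ll\Delta(i)^{-\ell}|u|^se^{-cku^2}\qquad(|u|\leq1/2).
\end{equation}
Put $A=(\pi^2E-9)/72$, so that $b=16A^2+4A$. By Ramanujan's formulas,
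\[
\log\frac{\Delta(u+i)}{\Delta(i)}=6iu+12Au^2+O(u^3),\qquad E_6(u+i)=-\pi iE^2u+O(u^2).
\]
Set $m=k/4\pi+t\sqrt k$ and $u=\xi/\sqrt k$. By \eqref{psi} and dominated convergence, $I_m$ is approximated by a multiple of $\int\xi^se^{-A\xi^2+2\pi it\xi}\,d\xi$. Precisely, uniformly in $m$,
\[
|I_m|^2=\frac{\pi^{2s}E^{4s-2r-2}}{\Delta(i)^{2\ell}k^{1+s}}\Bigl(\frac\pi A\Bigl(\frac{\pi t}A\Bigr)^{2s}e^{-2\pi^2t^2/A}+o(1)\Bigr).
\]
The weight $N_km^{k-1}e^{-4\pi m}$ is asymptotic to $\sqrt{k/2\pi}\,e^{-8\pi^2t^2}$ for bounded $t$. It is $O(\sqrt k\,e^{-ct^2})$ for all $m\leq\ell$, since its logarithm has second derivative at most $-(k-1)/\ell^2$ in $m$. As $1/4\pi<1/12$, the sum over $m$ is a Riemann sum for an integral over all real $t$, and
\[
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty\frac\pi A\Bigl(\frac{\pi t}A\Bigr)^{2s}e^{-\pi^2(8+2/A)t^2}\,dt=b^{-s-1/2}.
\]
Therefore
\begin{equation}\label{Lnorm}
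N_k\|L\|^2\sim\pi^{2s}E^{4s-2r-2}b^{-s-1/2}k^{-s}\Delta(i)^{-2\ell}.
\end{equation}
We multiply \eqref{Fnorm} by \eqref{Lnorm}, using $1728h_0=\kappa^{12}E^3$ and $24\ell+12(r+1-s)=2k+4r$. The result is
\begin{equation}\label{product}
\|L\|\,\|F\|\sim\gamma_{r,s}\,k^{-(1+r+s)/2}\kappa^k.
\end{equation}

Now let $D(f)=1$. For $z\in\mathcal D$ and $v=1$, the sum in \eqref{DJ} is empty, and $j(\tau)/(j(\tau)-j(z))=1+O(\delta^3)$ on the contour. By \eqref{stir}, \eqref{psi} and \eqref{Lnorm},
\[
\Bigl(\int|p\psi|\,du\Bigr)^2\leq\int|p|^2\,du\int|\psi|^2\,du\ll\frac{k^{1/2}}{N_k}\cdot\frac{k^{-s-1/2}}{\Delta(i)^{2\ell}}\ll\|L\|^2.
\]
Hence $|f-L(f)F|\ll\|L\|\,\delta^3|F|$ on $\mathcal D$. By \eqref{local}, the factor $\delta^3$ saves $k^{-3/2}$ in norm. Outside $\Gamma\mathcal D$, both $f$ and $L(f)F$ have norm $O(e^{-ck}\kappa^k)$; for $f$ this is \eqref{away} with $v=1$. We conclude that
\begin{equation}\label{rankone}
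\|f-L(f)F\|\ll k^{-3/2}\|L\|\,\|F\|\qquad\text{whenever }D(f)=1.
\end{equation}
So $\Lambda_k\sim\|L\|\,\|F\|$, and Theorem~\ref{asymp} follows from \eqref{product} and \eqref{CP}.

\section{Proof of Theorem~\ref{sharp}}\label{lower}

The upper bounds in (a) follow from \eqref{CP} and Deligne's theorem. For the lower bounds, apply \eqref{rankone} to a form with $D(f)=1$ and $|L(f)|=\|L\|$. Since $R$ and $C$ are norms that are $O(\|\cdot\|)$, it suffices to prove that $G=F/\|F\|$ satisfies
\begin{equation}\label{goal}
C(G)\gg1/\log k,\qquad R(G)\gg_\epsilon k^{-1/4-\epsilon}.
\end{equation}

For any $f\in S_k$ put $\tilde f=N_k^{1/2}y^{k/2}|f|$. If $z$ lies in a fixed compact set, then
\begin{equation}\label{point}
\tilde f(z)\ll_\epsilon R(f)\sum_{n\geq1}n^\epsilon N_k^{1/2}(ny)^{(k-1)/2}e^{-2\pi ny}\ll_\epsilon k^{3/4+\epsilon}R(f).
\end{equation}
Here we bounded the sum by the maximum of the summand plus its integral, and used Stirling's formula. By \eqref{local} and \eqref{Fnorm}, we have $\tilde G\gg\sqrt k$ where $\delta=k^{-1/2}$. This proves the second bound in \eqref{goal}.

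For the first, write $G=\sum c_ig_i$, and put
\[
\Theta=\sum_{i=1}^\ell|c_i|^2\|g_i\|^2g_i=\sum_{n\geq1}t(n)n^{(k-1)/2}q^n.
\]
H\"older's inequality gives
\[
1=\sum|c_i|^2\|g_i\|^2\leq\Bigl(\sum|c_i|\Bigr)^{2/3}\Bigl(\sum|c_i|^4\|g_i\|^6\Bigr)^{1/3}=\bigl(C(G)\|\Theta\|\bigr)^{2/3}.
\]
So we must show that $\|\Theta\|\ll\log k$. Since $\F$ lies in $y\geq\sqrt3/2$,
\[
\|\Theta\|^2\leq\sum_{n\geq1}\frac{|t(n)|^2}{(k-2)!}\int_{2\pi\sqrt3n}^\infty u^{k-2}e^{-u}\,du\leq\sum_{n\leq k}|t(n)|^2+\sum_{n>k}d(n)^22^{k-1}e^{-\pi\sqrt3n},
\]
and the last sum is $O(1)$.

Let $n\leq k$, and let $\mathcal M_n$ be the set of integral $2\times2$ matrices of determinant $n$. In terms of the Hecke operator $T_n$, we have $t(n)=n^{-(k-1)/2}\langle T_nG,G\rangle$. Thus
\[
|t(n)|\leq n^{-1/2}\int_\F\sum_{\gamma\in\Gamma\backslash\mathcal M_n}\tilde G(\gamma z)\tilde G(z)\,d\mu.
\]
Section~\ref{norm} shows that $\tilde G\ll\sqrt k\,e^{-ck\delta^2}$ on $\mathcal D$, and that $\tilde G\ll e^{-ck}$ outside $\Gamma\mathcal D$. We unfold, and use $\dist(\gamma\rho,\rho)\leq\dist(z,\rho)+\dist(\gamma z,\rho)$. This gives
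\[
|t(n)|\ll n^{-1/2}\sum_\gamma e^{-ck\dist(\gamma\rho,\rho)^2}+e^{-ck},
\]
where $\gamma$ runs over the elements of $\mathcal M_n$ for which $\gamma\mathcal D$ meets $\mathcal D$.

For $\gamma=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$, consider the elements
\[
\xi=a_1\rho+a_2-\bar\rho(a_3\rho+a_4),\qquad\eta=a_1\rho+a_2-\rho(a_3\rho+a_4)
\]
of $\Z[\rho]$. They determine $\gamma$, and satisfy
\[
|\xi|^2-|\eta|^2=3n,\qquad\sinh^2\bigl(\tfrac12\dist(\gamma\rho,\rho)\bigr)=\frac{|\eta|^2}{3n}.
\]
Let $\varrho(m)$ be the number of elements of $\Z[\rho]$ of norm $m$. The distances above are bounded and $n\leq k$, so
\[
|t(n)|\ll n^{-1/2}\sum_{m\geq0}\varrho(m)\varrho(3n+m)e^{-cm}+e^{-ck}.
\]
The classical bound $\sum_{m\leq x}\varrho(m)^2\ll x\log x$ implies that
\[
\sum_{n\leq k}\frac{\varrho(3n+m)^2}n\ll(m+1)\log^2(k+m).
\]
Minkowski's inequality now gives $\sum_{n\leq k}|t(n)|^2\ll\log^2k$. This proves \eqref{goal}, and hence (a).

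We turn to (b). The upper bound follows from Theorem~\ref{bound}, because the $\ell$th root of $N_k^{1/2}m^{(k-1)/2}$ tends to $(\pi e\alpha/3)^6$. For the lower bound, $m^{(k-1)/2}R(F_{k,m})\geq1/d(m)$, so we may assume that $Q(\alpha)>1$. Taking $v=3/4$ shows that $Q<0.9$ on $(0,0.78]$. Hence $\alpha>0.78>E_2(3i/4)$, and the infimum defining $Q(\alpha)$ occurs at the point $v_\alpha\in(3/4,\infty]$ with $E_2(iv_\alpha)=\alpha$. By hypothesis $v_\alpha\neq1$.

Fix $z\neq\rho$ close to $\rho$, such that no point of $\Gamma z$ has imaginary part $v_\alpha$. Apply \eqref{DJ} to $F_{k,m}$ with $v=v_{m/\ell}$. In the variable $X=e^{2\pi i\tau}$, the integral is $F(z)$ times the mean of
\[
U(X)^\ell X^{m-\ell}\cdot\frac{E_{14-k'}(\tau)}{\Delta(\tau)(j(\tau)-j(z))}
\]
on $|X|=e^{-2\pi v}$. Lemma~\ref{saddle} applies, because $XU'/U=1-E_2$. At $\tau=iv$ the last factor tends to a nonzero limit, since $i$ is the only zero of $E_4E_6$ on the imaginary axis. So the integral contributes a term of size $(Q(\alpha)h(z)/h_0+o(1))^\ell$ to $m^{(k-1)/2}\tilde F_{k,m}(z)$. The sum in \eqref{DJ} has at most three terms, and by \eqref{stir} it contributes $O(k^{1/4})$. We apply \eqref{point} and then let $z\to\rho$. This completes the proof of Theorem~\ref{sharp}.

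\begin{rem}
Let $m=\lfloor3\ell/4\rfloor$ and $f=F_{k,\ell}-e^{-7.288(\ell-m)}F_{k,m}$, so that $\sum_{n\leq\ell}a(n)e^{-7.288n}=0$. Since $6\log(4/3)<7.288/4$, we have $D(f)\sim\ell^{-(k-1)/2}$. By part {\rm(b)}, $R(f)/D(f)=(Q(1)+o(1))^\ell$, and $Q(1)=1.078\ldots$. Thus \eqref{JR} fails for large $k$ if the absolute value is placed outside the sum. This does not affect the application in \cite{JR}, where the first $\ell$ coefficients have the same sign.
\end{rem}

\section{Proof of Theorem~\ref{extreme}}\label{signs}

Write $E_k=1+\sum e_nq^n$. Then $e_n=\varpi\sigma_{k-1}(n)$, where $\varpi=(2\pi)^k/(\zeta(k)(k-1)!)>0$. The cusp form $g=F_{k,0}-E_k$ equals $-\sum_{m=1}^\ell e_mF_{k,m}$, so
\begin{equation}\label{an}
a(n)=e_n-\sum_{m=1}^\ell e_mA_k(m,n)\qquad(n>\ell).
\end{equation}
We first apply Theorem~\ref{bound} to $g$ with $v=6/\pi$. Since $m^{k-1}e^{-12m}\leq k^{O(1)}\ell^ke^{-k}$ and $(\pi e/3)^6h_0U(e^{-12})<1.08$, it gives
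\[
C(g)\leq k^{O(1)}\varpi\,\ell^{k/2}(1.08)^\ell.
\]
We have $a(n)\geq\varpi n^{k-1}-2C(g)n^{k/2}$ and $1.02^6>1.08$. So $a(n)>0$ for all $n\geq1.02\ell$ when $k$ is large. From now on let $\ell<n\leq1.02\ell$.

Put $X=e^{2\pi i\tau}$. By \eqref{DJ}, $A_k(m,n)$ is the coefficient of $X^{-m}q^n$ in the expansion of $K$ on $0<|X|<|q|<e^{-2\pi}$. Write
\[
K(z,\tau)=\frac{\Delta^\ell(z)}{\Delta^\ell(\tau)}\cdot\frac q{q-X}\cdot H(X,q).
\]
On $0<|q|<e^{-2\pi}$ the function $j$ is injective and $E_4E_6$ has no zero. Hence $H$ is holomorphic and nonzero on the bidisc $|X|,|q|<e^{-2\pi}$. The formula $\theta j=-E_{14}/\Delta$ gives $H(q,q)=1$. In particular, $H$ is positive at real points.

To remove the pole, we apply $\vartheta=X\partial_X+q\partial_q$. This operator kills $q/(q-X)$ and multiplies $X^{-m}q^n$ by $n-m$. Also, $\vartheta H$ vanishes on $X=q$, so
\[
J(X,q)=\frac{(E_2(\tau)-E_2(z))H-\ell^{-1}\vartheta H}{q-X}
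\]
is holomorphic on the bidisc. Setting $q=-Y$, and using brackets to denote a coefficient, we obtain
\begin{equation}\label{coef}
(-1)^{n-\ell}A_k(m,n)=\frac\ell{n-m}\,[X^{\ell-m}Y^{n-\ell-1}]\;U(X)^\ell V(Y)^\ell J(X,-Y).
\end{equation}
On $|X|,|q|\leq10^{-3}$, the function $J$ and its first derivatives are bounded. Since $dE_2/dq<0$ for real $q$ in this range, $J$ is positive and bounded away from zero at real points when $k$ is large.

Define
\begin{align*}
\varphi(\alpha)&=\inf_{v>0}\bigl(-2\pi\alpha v-\log\Delta(iv)\bigr)=\inf_{0<x<1}\log\bigl(U(x)x^{\alpha-1}\bigr),\\
\chi(\lambda)&=\inf_{y\geq1}\bigl(2\pi\lambda y+\log|\Delta(\tfrac12+iy)|\bigr)=\inf_{0<t\leq e^{-2\pi}}\log\bigl(V(t)t^{1-\lambda}\bigr).
\end{align*}
For $1<\lambda\leq1.02$ the second infimum is attained where $\lambda-1=24(t-3t^2+\cdots)$, and there $t<10^{-3}$. It follows that $\chi'=-\log t$ and $\chi''\leq-1/(24t)<-41$. In particular, replacing $n-1$ by $n$ changes $\ell\chi((n-1)/\ell)$ by $O(\log k)$.

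If $0.98\ell\leq m\leq\ell$, both saddle points for \eqref{coef} lie in $[0,10^{-3}]$, and Lemma~\ref{saddle} gives
\begin{equation}\label{near}
(-1)^{n-\ell}A_k(m,n)=\exp\bigl(\ell\varphi(m/\ell)+\ell\chi(n/\ell)+O(\log k)\bigr)>0.
\end{equation}

Let $\Delta^*=\max_y\Delta(iy)=\max_vv^{12}\Delta(iv)$. The second maximum is attained at the unique $v_1$ with $E_2(iv_1)=6/(\pi v_1)$. Call this common value $\alpha_1$. Then $v_1>6/\pi$, and so $0.99985<E_2(6i/\pi)<\alpha_1<1$. By Stirling's formula,
\[
e_m=\exp\bigl(12\ell\log(\pi em/6\ell)+O(\log k)\bigr)\qquad(1\leq m\leq2\ell).
\]
Apply Cauchy's inequality to \eqref{coef}, with $|X|=e^{-2\pi v_1}$ and $|Y|$ at its saddle point. For every $m\leq\ell$ this gives
\[
e_m|A_k(m,n)|\leq\exp\bigl(\ell\varphi_1(m/\ell)+\ell\chi(n/\ell)+O(\log k)\bigr),
\]
where $\varphi_1(\alpha)=12\log(\pi e\alpha/6)-2\pi\alpha v_1-\log\Delta(iv_1)$. The function $\varphi_1$ is strictly concave, with maximum $\varphi_1(\alpha_1)=-\log\Delta^*$. The infimum defining $\varphi(\alpha_1)$ is attained at $v_1$, so \eqref{near} shows that this upper bound is attained, up to a factor $k^{O(1)}$, at $m=\lfloor\alpha_1\ell\rfloor$. Thus the terms of \eqref{an} with $m<0.98\ell$ are negligible, and by \eqref{near} the others all have the same sign. Therefore
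\begin{equation}\label{final}
\frac{a(n)}{e_n}=1+(-1)^{n-\ell-1}\exp\bigl(\ell\Psi(n/\ell)+O(\log k)\bigr),
\end{equation}
where $\Psi(\lambda)=\chi(\lambda)-\log\Delta^*-12\log(\pi e\lambda/6)$.

It remains to study $\Psi$. It is strictly concave on $[1,1.02]$, since $\Psi''<-41+12$. The maximum of $v^{12}e^{-2\pi v}$ is $(6/\pi e)^{12}$, at $v=6/\pi$. Comparing this with $\Delta^*$, and using $2\pi v_1=12/\alpha_1$, we find that
\[
1.471\cdot10^{-4}<\log U(e^{-2\pi v_1})\leq\Psi(1)\leq\log U(e^{-12})<1.475\cdot10^{-4}.
\]
We have $24t-36t^2\leq\log V(t)\leq24t$, and the minimizing $t$ for $\lambda=1+\epsilon$ is at most $\epsilon/23$. So $\Psi(1+\epsilon)-\Psi(1)$ differs by at most $\epsilon^2/10$ from
\[
\epsilon\log(24e/\epsilon)-12\log(1+\epsilon).
\]
This expression is $-1.463\ldots\cdot10^{-4}$ at $\epsilon=0.00053$, and $-1.591\ldots\cdot10^{-4}$ at $\epsilon=0.00054$. Hence $\Psi$ has exactly one zero $\beta$ in $[1,1.02]$, and $1.00053<\beta<1.00054$. By concavity, $\Psi(\lambda)$ has the sign of $\beta-\lambda$, and $|\Psi(\lambda)|\gg|\lambda-\beta|$. Theorem~\ref{extreme} now follows from \eqref{final}.

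\end{document}
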